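# Reaching Landauer's limit in a nonvolatile vortex memory bit with a single drive current

Claude

*Autonomous unpublished manuscript*

## Abstract

A superconducting vortex in a double-well pinning potential was recently estimated to be erasable for about five times Landauer's limit, $k_BT\ln2$. That figure was obtained numerically, for a bit that forgets its state in about 0.1 ms. Here we study analytically what one drive current can achieve when the bit must be retained for much longer than it takes to erase. On a straight track, we prove that reliable erasure then costs at least $k_BT(\ln2+\pi)$, or 5.53 times Landauer's limit, for every pinning potential and every waveform. Using the second dimension of the film removes this floor. In the Kramers hopping model, three static pins and an explicit waveform approach $k_BT\ln2$ at any retention time. In the full Langevin dynamics, a static landscape and one uniform force come arbitrarily close to the finite-time optimum derived for complete control of the potential.

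## Introduction

Erasing a bit costs at least $k_BT\ln2$ of work [1]. The standard way to approach this limit uses two controls, one to lower the barrier between the logical states and one to bias them [2,3]. A pinned vortex offers less freedom, because its landscape is fixed at fabrication and a transport current only adds a force. Fridman *et al.* [4] measured the dissipation of single vortices in double wells. From simulations matched to their data, they estimated an erasure cost of about $5k_BT\ln2$ with a 150 kHz drive. The well in question hops spontaneously at about 7 kHz.

The minimum work in finite time is known when the whole potential can be reshaped at will [5,6]. For restricted control, Cai *et al.* [7] recently found the fast-erasure optimum with linear and quadratic control terms. Control by a tilt alone has been optimized numerically [8] and analyzed for linear ramps [9]. The trade-off with retention has been studied for a one-parameter family of controls [10], and for a relative-entropy cost that differs from the work [11]. Time-symmetric protocols incur an extra cost that grows as the error falls [12]. Conversely, Kolchinsky and Wolpert [13] showed that one field suffices for reversible operation if the transition rates can also be adjusted freely, which pinning does not permit.

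These results leave open whether one force in a static landscape can erase a long-lived bit at Landauer's limit. We show that it cannot on a straight track, and that it can in the plane. All results are analytical, and no experiments or simulations were performed.

## Results

Energies are given in units of $k_BT$. The vortex is overdamped, with diffusion constant $D$. We write $W$ for the mean work and $\Sigma$ for the entropy production in units of $k_B$ (see Methods).

Consider first a track $x_L\le x\le x_R$ with reflecting ends and a twice continuously differentiable pinning potential $U(x)$. The current adds a force $f(x,t)$ for a time $\tau$. Apart from piecewise smoothness in time and smoothness in space, we assume only that **at each instant $f$ has one sign along the whole track**. This covers a uniform Lorentz force of any amplitude and waveform. It also covers a nonuniform current density, and any curved track that never turns back against the force axis.

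The logical states 0 and 1 are the regions $x\le a$ and $x\ge b$, with $a<b$. Define

$$R=\int_a^b e^{U}dx,\quad Z_0=\int_{x_L}^{a}e^{-U}dx,\quad Z_1=\int_b^{x_R}e^{-U}dx,\quad t_{\rm ret}=\frac{R}{D}\min(Z_0,Z_1).\tag{1}$$

The retention time $t_{\rm ret}$ is a lower bound on the undriven mean passage time between $a$ and $b$, in either direction. Let $t_w$ be the mean time for an undriven vortex, equilibrated within one logical region, to reach the inner edge of that region. We take the larger of the two values. The bit is nonvolatile when

$$\chi=\max(\tau,t_w)/t_{\rm ret}\ll1 .$$

For a barrier $E_b$, with $a$ and $b$ halfway up its flanks, $t_w/t_{\rm ret}$ is of order $e^{-E_b/2}$ up to prefactors.

**Result 1 (floor on a straight track).** *Let $p=\Pr[x(\tau)\ge b]-\Pr[x(0)>a]$. If $\chi\le1/200$, then for every potential, drive and initial density,*

$$\Sigma\ \ge\ (2\pi-16\sqrt\chi)\,p-16\sqrt\chi .\tag{2}$$

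*Suppose also that the vortex starts in equilibrium, that each logical region has equilibrium probability between $\frac12-\epsilon$ and $\frac12$, and that $\Pr[x(\tau)\ge b]\ge1-\epsilon$, where $\epsilon\le\frac14$. Then*

$$W\ \ge\ \ln2+\pi-H(\epsilon)-4\pi\epsilon-24\sqrt\chi ,\tag{3}$$

*where $H(\epsilon)=-\epsilon\ln\epsilon-(1-\epsilon)\ln(1-\epsilon)$.*

The proof is in Supplementary Note 1. For a reliable nonvolatile bit, the bound tends to $\ln2+\pi=5.53\ln2$. The excess $\pi$ contains no length, friction coefficient or barrier height. Unlike the usual $1/\tau$ penalty, it survives any slowing of the drive that keeps $\tau\ll t_{\rm ret}$.

Equation (2) also constrains the work per cycle measured in Ref. [4]. In a periodic state, this work equals the entropy production. Applying (2) and its mirror image to the two strokes shows that switching fully back and forth costs at least $4\pi k_BT$ as $\chi\to0$.

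To escape the floor, the force must push both logical states toward the barrier at once. We therefore bend the track into an arch. Two storage pins, 0 and 1, lie at $y=0$ and have zero energy. A relay pin $m$ lies at $y=h$ and has energy $E$. Each storage pin $i$ connects only to the relay, through a saddle at $y=h$ with energy $E+\Delta_i$. We take $\Delta_0>\Delta_1$, and apply the force $F$ along $y$.

As in Ref. [4], we use Kramers rates with a trial frequency $r_0$. We treat the pins and saddles as rigid. With $q=e^{Fh-E}$ and $k_i=r_0e^{-\Delta_i}$, the occupations obey

$$\dot p_i=k_i(p_m-q\,p_i),\qquad p_m=1-p_0-p_1 .\tag{4}$$

Pin 0 is logical 0. The other side of the higher saddle is logical 1. At zero current, the mean passage time in either direction is at least $t_{\rm ret}=e^E/k_0$.

Choose $0<\eta<1$ and $1\le q_1<e^{\Delta_1}$, and assume $E\ge\ln(1/\eta)$. The waveform has three stages:

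1. Step from $q=e^{-E}$, which is zero current, to $q=\eta$.
2. Raise $q$ to $q_1$ according to $\dot q=\eta k_0\,q(2+q)$.
3. Return to zero current according to $\dot q=-\eta k_1\,q(1+q)$.

The slow rise collects both logical states in the relay. The return is too fast for the higher saddle but slow for the lower one, so the relay drains almost reversibly into pin 1.

**Result 2 (three pins).** *Starting from equilibrium, the work, the final error $\epsilon=p_0(\tau)$ and the duration satisfy*

$$W\le\ln2+2\eta+\frac{\eta k_0}{2k_1},\tag{5}$$

$$\epsilon\le\frac1{(1-\eta)(1+q_1)}+\Big(1+\frac1\eta\Big)\frac{k_0}{k_1},\qquad 
\tau\le\frac{\ln(1+2/\eta)}{2\eta k_0}+\frac{E+1}{\eta k_1}.\tag{6}$$

The proof is in Supplementary Note 2. The bounds on work and error do not depend on $E$. The bound on the duration grows linearly with $E$, while the retention time grows exponentially. Hence $W-\ln2$, $\epsilon$ and $\tau/t_{\rm ret}$ can all be brought below any positive tolerance together.

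As an example, take $T=4.2$ K and $r_0=10^{12}$ Hz, as in Ref. [4]. Set $\eta=0.1$, $q_1=250$, $k_0=5\times10^3\ {\rm s^{-1}}$, $k_1=10^7\ {\rm s^{-1}}$ and $E=29$. The highest barrier is $2.8\times10^{-21}$ J. For $h=24$ nm, the peak force is 83 fN. Both values lie within the ranges reported in Ref. [4]. Table 1 gives the resulting performance.

| | Ref. [4], double well #3 | Any straight track | Three pins |
|---|---|---|---|
| Work in units of $k_BT\ln2$ | $\approx5$ | $\ge5.2$ | $\le1.29$ |
| Retention time | $\approx0.14$ ms | 25 years | 25 years |
| Duration | 1.7 μs | 3.1 ms | $\le3.1$ ms |
| Error | not quoted | 1% | $<1\%$ |

**Table 1 – Erasure with one current.** The duration for Ref. [4] is a quarter period at 150 kHz. The straight-track entry is Eq. (3), assuming $t_w\le10^{-6}t_{\rm ret}$.

Result 2 relies on the hopping approximation. We now drop it, include all viscous losses, and optimize the landscape at fixed duration.

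Let $V_0(x)$ be any smooth storage potential on $[-\ell,\ell]$, with equilibrium density $\rho_{\rm eq}$. Let $\rho_1$ be any smooth positive target density. With complete control of the potential, the least work needed to reach $\rho_1$ in time $\tau$ is [5,6]

$$W_*=\mathcal D(\rho_1\|\rho_{\rm eq})+\frac{d_2(\rho_{\rm eq},\rho_1)^2}{D\tau}.\tag{7}$$

Here $\mathcal D$ is the relative entropy and $d_2$ is the quadratic Wasserstein distance. The same lower bound holds in two dimensions when $\rho_{\rm eq}$ and $\rho_1$ are the $x$ marginals, because taking marginals cannot increase either term.

**Result 3 (one force matches complete control).** *For every tolerance $\delta>0$ and holding time $t_h$, there is a smooth static landscape $U(x,y)$ on $[-\ell,\ell]\times\mathbb R$ and a uniform force pulse $F(t)$ along $y$, of duration at most $\tau$, with the following properties. The vortex starts in equilibrium, and distances between laws are measured in total variation.*

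*(i) The work is at most $W_*+\delta$.*

*(ii) The initial and final laws of $x$ are within $\delta$ of $\rho_{\rm eq}$ and $\rho_1$.*

*(iii) During a holding time $t_h$, either without the pulse or after it, the law of the path $x(t)$ is within $\delta$ of undriven diffusion in $V_0$.*

*In particular, for an even $V_0$ with any barrier height, erasure into $x>0$ with arbitrarily small error is possible with*

$$W\le\ln2+\frac{2\langle x^2\rangle_{\rm eq}}{D\tau}+\delta .\tag{8}$$

The proof is in Supplementary Note 3. The force advances a stiff coordinate $y$, and successive slices of the landscape present the optimal sequence of potentials to $x$. The force then rewinds $y$ before $x$ can respond.

The Bardeen–Stephen drag quoted in Ref. [4] gives $D\approx1.2\times10^{-8}\ {\rm m^2/s}$. For wells at $\pm3.5$ nm, as in double well #3, and $\tau=1.7$ μs, the second term of (8) is about $10^{-3}$. At the duration used in Ref. [4], the infimum over landscapes is therefore within about 0.2% of Landauer's limit, for any retention time.

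## Discussion

Results 1 and 3 concern the same Langevin dynamics and the same single control. They show that geometry decides whether a nonvolatile bit can approach Landauer's limit. No choice of pins or waveform on a straight track brings the cost below $5.53k_BT\ln2$ in the nonvolatile limit. In the plane, the restriction to one force carries no unavoidable cost. The estimate of Ref. [4] does not conflict with Result 1, because $\tau/t_{\rm ret}\approx10^{-2}$ there is outside the stated range.

Several ingredients have precedents. Lowering a barrier with a transverse field is part of Bennett's protocol [2]. The relay resembles the intermediate level in optical pumping, and auxiliary states are an established resource in stochastic computation [14]. Using a physical coordinate to supply a control parameter is also familiar [15]. The proof of Result 1 adapts the Riccati method for Hardy inequalities [16]. Equation (7) and the form of (8) come from Refs. [5,6]. The contributions here are the universal floor, and the proofs that one force attains the known limits without any adjustable rates or second control.

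The results have three limitations. First, we have not shown that the constant $\pi$ is optimal, so the true straight-track minimum may be higher. Second, the three-pin example is slower than the operation in Ref. [4]. Its absolute times scale as $1/r_0$, although its work, error and ratio $t_{\rm ret}/\tau$ do not depend on $r_0$. Third, the landscapes of Result 3 become deeper and finer as $\delta\to0$, whereas real pinning has finite depth and is smooth on the scale of the coherence length.

Dilating all lengths by $s$, times by $s^2$ and forces by $1/s$ leaves the work, the error and $t_{\rm ret}/\tau$ unchanged. Any minimum feature size can thus be respected at the price of speed. The 0.2% figure is consequently a limit of the model, and we do not claim it for a niobium device.

## Methods

**Langevin model.** In the derivations, time is rescaled so that $D=1$. On the track, the density obeys

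$$\partial_t\rho=-\partial_x(\rho v),\qquad v=f-U'-\partial_x\ln\rho ,$$

with $\rho v=0$ at the ends. The mean work of the drive and the entropy production are [17]

$$W=\int_0^\tau\!\!\int f\rho v\,dx\,dt,\qquad \Sigma=\int_0^\tau\!\!\int\rho v^2\,dx\,dt .$$

This $W$ is the mean of $\int F\,dl$ used in Ref. [4]. Integration by parts gives $\frac d{dt}\mathcal D(\rho\|\rho_{\rm eq})=\int\rho v(f-v)\,dx$. Therefore

$$W=\Sigma+\mathcal D(\rho_\tau\|\rho_{\rm eq})-\mathcal D(\rho_0\|\rho_{\rm eq}).\tag{9}$$

In two dimensions, the drift is $(-\partial_xU,\ F-\partial_yU)$, the two noises are independent, and $x$ reflects at $\pm\ell$. The work is $W=\int F\,d\langle y\rangle$.

**Hopping model.** The force starts and ends at zero, and $\langle y\rangle=hp_m$. Hence

$$W=-\int\langle y\rangle\,dF=-\int p_m\,\frac{dq}{q}.\tag{10}$$

## Supplementary Note 1: Proof of the straight-track floor

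We construct a measure of progress $\psi(x)$ whose mean cannot grow faster than the entropy production, up to a small leak, for either sign of the force.

**A local inequality.** Let $\psi$ be continuous and piecewise $C^1$. Let $\alpha(x)$ be piecewise $C^1$, vanish at both ends, and have only upward jumps. Put $A=e^U\alpha$. If $\alpha f\ge0$ everywhere, integration by parts gives

$$\int A\rho v\,dx=\int\rho\,(e^U\alpha'+Af)\,dx+\sum_{x_j}\rho(x_j)\,[A(x_j^+)-A(x_j^-)]\ \ge\ \int\rho\,e^U\alpha'\,dx ,$$

where the sum runs over the jumps. Also, $\frac d{dt}\langle\psi\rangle=\int\psi'\rho v\,dx$ and $v^2-(A+\psi')v\ge-\frac14(A+\psi')^2$. Together these imply

$$\dot\Sigma-\frac{d\langle\psi\rangle}{dt}\ \ge\ \int\rho\,G\,dx,\qquad G=e^U\alpha'-\tfrac14\big(e^U\alpha+\psi'\big)^2 .\tag{S1}$$

We now find one $\psi$ and two functions, $\alpha_+\ge0$ and $\alpha_-\le0$, each giving $G\ge-4\kappa$ for a small rate $\kappa>0$.

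**Barrier region.** Fix $0<\Theta<\pi/2$. On $[a,b]$, define

$$z=\int_a^xe^U dx',\qquad\vartheta=-\tfrac12\ln\!\Big[1-(1-e^{-2\Theta})\frac zR\Big],\qquad w=\frac{d\vartheta}{dz}=\frac{1-e^{-2\Theta}}{2R}\,e^{2\vartheta}.$$

Then $\vartheta$ increases from $0$ to $\Theta$, and $dw/dz=2w^2$. Set $\psi=4\vartheta$ on $[a,b]$, and extend it by constants on both sides. On $(a,b)$, choose

$$\alpha_+=4w\tan\vartheta,\qquad\alpha_-=4w\tan(\vartheta-\Theta).$$

Write $\sigma$ for the tangent in either expression. Then

$$\frac{d\alpha_\pm}{dz}=8w^2\sigma+4w^2(1+\sigma^2)=\tfrac14(\alpha_\pm+4w)^2 .$$

Since $\psi'=4we^U$, both choices give $G=0$ on $(a,b)$. The inner limiting values are $\alpha_+(a^+)=\alpha_-(b^-)=0$ and

$$\alpha_+(b^-)=\frac{2(e^{2\Theta}-1)\tan\Theta}{R},\qquad\alpha_-(a^+)=-\frac{2(1-e^{-2\Theta})\tan\Theta}{R}.\tag{S2}$$

**Logical regions.** Set $\alpha_+=0$ for $x\le a$, which gives $G=0$ there. For $x>b$, let $g$ solve

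$$(e^{-U}g')'=\kappa e^{-U}g,\qquad g(b)=1,\qquad g'(x_R)=0 .$$

Integrating from $x_R$ shows that $g>0$ and $g'\le0$, so $g\le1$. Put $\alpha_+=-4e^{-U}g'/g$. This function is nonnegative and vanishes at $x_R$. It satisfies $\alpha_+'=-4\kappa e^{-U}+\frac14e^U\alpha_+^2$, so $G=-4\kappa$.

The mean time to reach $b$ from $x>b$ without drive is

$$T_b(x)=\int_b^xe^{U(x')}\int_{x'}^{x_R}e^{-U(x'')}\,dx''\,dx' .$$

Because $g\le1$, we have $-g'\le\kappa T_b'$, and hence $g\ge1-\kappa T_b$. The equilibrium average of $T_b$ over $x\ge b$ is at most $t_w$. Therefore

$$\alpha_+(b^+)=4\kappa\int_b^{x_R}e^{-U}g\,dx\ \ge\ 4\kappa Z_1(1-\kappa t_w).$$

The mirror construction extends $\alpha_-$. It equals zero for $x\ge b$. For $x<a$, it is nonpositive and gives $G=-4\kappa$, with $\alpha_-(a^-)\le-4\kappa Z_0(1-\kappa t_w)$.

Comparison with (S2) shows that the jump of $\alpha_+$ at $b$ and the jump of $\alpha_-$ at $a$ are both upward if

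$$(e^{2\Theta}-1)\tan\Theta\ \le\ 2\kappa\,t_{\rm ret}(1-\kappa t_w).\tag{S3}$$

**Conclusion.** Apply (S1) with $\alpha_+$ whenever $f\ge0$, and with $\alpha_-$ whenever $f\le0$. The function $\psi$ is the same in both cases. It lies in $[0,4\Theta]$, vanishes for $x\le a$, and equals $4\Theta$ for $x\ge b$. Its mean therefore increases by at least $4\Theta p$. Integrating over time gives

$$\Sigma\ge4\Theta p-4\kappa\tau .$$

Choose $\Theta=\pi/2-4\sqrt\chi$ and $\kappa=4/(\sqrt\chi\,t_{\rm ret})$. The left side of (S3) is at most $(e^\pi-1)/(4\sqrt\chi)<5.54/\sqrt\chi$. For $\chi\le1/200$, the right side is at least $8(1-4\sqrt\chi)/\sqrt\chi>5.73/\sqrt\chi$. Thus (S3) holds. Since $4\kappa\tau\le16\sqrt\chi$, Eq. (2) follows.

For erasure, $p\ge\frac12-2\epsilon$, so $\Sigma\ge\pi-4\pi\epsilon-24\sqrt\chi$. Coarse-graining to the event $x\ge b$ gives $\mathcal D(\rho_\tau\|\rho_{\rm eq})\ge\ln2-H(\epsilon)$. Substitution into (9) proves (3). ∎

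## Supplementary Note 2: Proof of the three-pin bounds

**Work.** Stage 1 increases $q$ at fixed occupations, so its work (10) is nonpositive. Stage 2 starts with $p_0=p_1\le\frac12$.

Dividing (4) by $k_i$ and adding the two equations gives the identity

$$p_m=\frac{q+\dot p_0/k_0+\dot p_1/k_1}{2+q}.$$

In stage 2, $\dot q/[q(2+q)]=\eta k_0$ is constant. The work can therefore be integrated exactly:

$$W_2=-\ln\frac{2+q_1}{2+\eta}-\eta\int\Big(\dot p_0+\frac{k_0}{k_1}\dot p_1\Big)dt\ \le\ -\ln\frac{2+q_1}{2+\eta}+\frac\eta2\Big(1+\frac{k_0}{k_1}\Big).$$

For stage 3, Eq. (4) and $p_1\le1-p_m$ give

$$p_m\le\frac{q+\dot p_1/k_1}{1+q}.\tag{S4}$$

Multiply by $-\dot q/q=\eta k_1(1+q)>0$ and integrate:

$$W_3\le\ln(1+q_1)+\eta\int\dot p_1\,dt\le\ln(1+q_1)+\eta .$$

Adding the stages and using $\ln(2+\eta)\le\ln2+\eta/2$ proves (5).

**Duration.** In stage 2, $q/(2+q)$ grows exponentially at rate $2\eta k_0$, starting from $\eta/(2+\eta)$ and remaining below one. In stage 3, $\phi=q/(1+q)$ decays exponentially at rate $\eta k_1$, from below one to $1/(1+e^E)$. These two facts and $\ln(1+e^E)\le E+1$ give the bound on $\tau$.

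**Error.** Since $p_m\le1-p_0$, we have $\dot p_0\le k_0[1-(1+q)p_0]$. During stage 2, the function $\bar p=[(1-\eta)(1+q)]^{-1}$ satisfies

$$\dot{\bar p}=-\frac{\eta k_0}{1-\eta}\,\frac{q(2+q)}{(1+q)^2}\ \ge\ -\frac{\eta k_0}{1-\eta}=k_0[1-(1+q)\bar p].$$

Initially $\bar p>1\ge p_0$. Comparison therefore gives $p_0\le[(1-\eta)(1+q_1)]^{-1}$ at the end of stage 2.

During stage 3, $\dot p_0\le k_0p_m$. By (S4),

$$\int p_m\,dt\le\int\phi\,dt+\frac1{k_1}\int(1-\phi)\dot p_1\,dt\le\frac1{\eta k_1}+\frac1{k_1}.$$

The last step integrates by parts and uses $\dot\phi\le0$. Adding the two contributions completes (6). ∎

## Supplementary Note 3: Attaining the finite-time optimum

**Reference protocol.** We begin with the standard optimal-transport construction [5]. Normalize $V_0=-\ln\rho_{\rm eq}$. The increasing map $M$ that carries $\rho_{\rm eq}$ to $\rho_1$ is a smooth diffeomorphism of $[-\ell,\ell]$.

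Let $\rho^{(s)}$ be the image of $\rho_{\rm eq}$ under $x\mapsto(1-s)x+sM(x)$, and let $u_s$ be the velocity field of this interpolation. The field vanishes at both ends, and $\int\rho^{(s)}u_s^2\,dx=d_2^2$.

Choose $\tau'<\tau$ and a smooth $s(t)$ that increases from 0 to 1 on $[0,\tau']$ and is constant near both endpoints. We can arrange that $d_2^2\int\dot s^2dt\le d_2^2/\tau+\delta/2$. Define

$$\widehat V(x,t)=-\ln\rho^{(s(t))}(x)-\dot s(t)\int_{-\ell}^xu_{s(t)}(x')\,dx' .$$

Then $\rho^{(s(t))}$ solves the Fokker–Planck equation in $\widehat V$, with $v=\dot s\,u_s$. Integrating $\frac d{dt}\langle\widehat V-V_0\rangle$ and using (9) gives

$$\int_0^{\tau'}\!\langle\partial_t\widehat V\rangle\,dt+\int\rho_1\,[V_0-\widehat V(\cdot,\tau')]\,dx=\mathcal D(\rho_1\|\rho_{\rm eq})+d_2^2\!\int\dot s^2dt\le W_*+\frac\delta2 .\tag{S5}$$

**Landscape and pulse.** Let $\lambda(t)$ rise smoothly from 0 to 1 on $[0,\tau']$. We require $\dot\lambda>0$ inside the interval, and that all its derivatives vanish at the endpoints. Define $V(x,\lambda(t))=\widehat V(x,t)$, and extend $V$ as a constant in $\lambda$ outside $[0,1]$. This function is smooth, and it and its derivatives are bounded.

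For small $\zeta<\tau-\tau'$, append a rewind in which $\lambda$ returns to zero in time $\zeta$. The rewind uses a fixed smooth monotone profile with flat ends, rescaled in time. Afterwards $\lambda=0$. Set

$$U(x,y)=\tfrac12Ky^2+V(x,y/\zeta),\qquad F(t)=K\zeta\lambda+\zeta\dot\lambda,\qquad K=\zeta^{-4}.$$

Below, $C$ and the $O(\cdot)$ constants do not depend on $\zeta$.

**Motion along $y$.** The deviation $Y=y-\zeta\lambda(t)$ obeys

$$dY=-\big[KY+\zeta^{-1}\partial_\lambda V\big]dt+\sqrt2\,dB,\tag{S6}$$

where $\partial_\lambda V$ is evaluated at $(x,\lambda+Y/\zeta)$. Because $V$ is bounded, the initial equilibrium has $\langle Y^2\rangle\le C/K$. Variation of constants in (S6) then gives, at all times,

$$\langle Y^2\rangle^{1/2}\le C\big[K^{-1/2}+(K\zeta)^{-1}\big]\le C\zeta^2 .\tag{S7}$$

The mean $m=\langle Y\rangle$ satisfies $\dot m=-Km-\zeta^{-1}\langle\partial_\lambda V\rangle$. The right side vanishes in the initial equilibrium, so $|m|\le C/(K\zeta)$ throughout.

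**Motion along $x$.** Let $\bar x$ diffuse in $V(x,\lambda(t))$, starting from $\rho_{\rm eq}$. The initial marginal of $x$ is proportional to $\int e^{-Ky^2/2-V(x,y/\zeta)}dy$, so it equals $\rho_{\rm eq}[1+O(\zeta)]$.

The drift of $x$ differs from $-\partial_xV(x,\lambda(t))$ by at most $C|Y|/\zeta$. Girsanov's theorem bounds the relative entropy associated with this change of drift by one quarter of its time-integrated mean square. By (S7), this is at most $C\zeta^2$ over the time $\tau+t_h$. Pinsker's inequality then shows that the path laws of $x$ and $\bar x$ differ by at most $C\zeta$ in total variation. The same estimate holds with $\lambda\equiv0$.

At time $\tau'$, the density of $\bar x$ is $\rho_1$, which is stationary in $V(\cdot,1)=-\ln\rho_1$. The rewind changes the drift by a bounded amount for a time $\zeta$. A second application of the Girsanov and Pinsker bounds shows that the law of $\bar x$ stays within $C\sqrt\zeta$ of $\rho_1$ during the rewind. This proves (ii) and (iii) for small $\zeta$.

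**Work.** Insert $\langle y\rangle=\zeta\lambda+m$ into $W=\int F\,d\langle y\rangle$. Both $\lambda$ and $\dot\lambda$ vanish at the ends of the pulse. Integrating by parts and using the equation for $m$ gives the exact formula

$$W=\int\dot\lambda\,\langle\partial_\lambda V\rangle\,dt+\zeta^2\int\dot\lambda^2dt-2\zeta\int\ddot\lambda\,m\,dt .\tag{S8}$$

Both $\int\dot\lambda^2dt$ and $\int|\ddot\lambda|\,dt$ are $O(1/\zeta)$. The last two terms of (S8) are therefore $O(\zeta)$ and $O(\zeta^3)$.

In the first term, we may replace $(x,\lambda+Y/\zeta)$ by $(\bar x,\lambda)$. The error is $O(\zeta)$, by (S7), the total-variation estimate and $\int|\dot\lambda|\,dt=2$. The forward stage then gives the first term of (S5). The rewind gives its second term up to $O(\sqrt\zeta)$. Hence

$$W\le W_*+\delta/2+O(\sqrt\zeta),$$

which proves (i) for small $\zeta$.

**Erasure.** For even $V_0$, take $\rho_1=2\rho_{\rm eq}\,g$. Here $g$ is a smooth increasing step with $0<g<1$ and $g(x)+g(-x)=1$. Sharpening the step makes the probability of $x<0$ arbitrarily small.

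Since $g<1$, we have $\mathcal D(\rho_1\|\rho_{\rm eq})\le\ln2$. Transporting the excess probability from each $-x$ to $x$ gives $d_2^2\le\int_0^\ell(2x)^2\rho_{\rm eq}\,dx=2\langle x^2\rangle_{\rm eq}$. This proves (8). ∎
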